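\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Diam}{\operatorname{diam}}
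\newcommand{\Span}{\operatorname{span}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\id}{\operatorname{id}}

\title[Dobrushin coefficient of tensor powers]{Dobrushin coefficient of tensor powers of quantum channels, and doubly exponential reliability without zero-error capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dobrushin's ergodicity coefficient, quantum channel, tensor power, error exponent, zero-error capacity, noncommutative consensus, Hilbert's projective metric}

\begin{document}

\begin{abstract}
If a stochastic matrix has Dobrushin coefficient less than one, then the coefficient of its $n$th tensor power approaches one at most exponentially fast. Hence a classical channel with no zero-error capacity has finite error exponents. We show that this principle fails for quantum channels. We construct a channel with Gaussian rational Kraus operators, all the tensor powers of which are strict contractions, and $n$ uses of which transmit quantum information at nearly the maximal rate with error at most $9^{-2^n}$. For rational data the decay is never faster than triply exponential, whereas for real data it can be arbitrarily fast along a subsequence. Strict contraction is proved by reduction modulo a prime. We deduce that $O(\log\log T)$ noisy systems can store a qubit for a time $T$ under strictly contractive noise, and that Birkhoff's projective diameter can grow exponentially under tensor powers while remaining finite.
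\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: from Dobrushin's coefficient to error exponents}
A \emph{quantum channel} is a linear map $\Phi:\mM_d\to\mM_{d'}$ between complex matrix algebras of the form
\[
\Phi(X)=\sum_a V_aXV_a^*,\qquad \sum_a V_a^*V_a=I .
\]
The $V_a$ are its \emph{Kraus operators}. Its \emph{Dobrushin coefficient} is
\[
\tau(\Phi):=\frac12\max_{\rho,\sigma}\|\Phi(\rho)-\Phi(\sigma)\|_1\in[0,1],
\]
where $\rho,\sigma$ range over density matrices and $\|\cdot\|_1$ is the trace norm. Gaubert and Qu~\cite{GQ} identified this number with the contraction ratio $\|\Phi^\star\|_H$ of the adjoint Markov operator in Hopf's oscillation seminorm. They did so for arbitrary normal cones; see also~\cite{Ruskai,RKW}. Their results extend to quantum channels the role played by the coefficient of~\cite{Dobrushin},
\[
\tau(A)=1-\min_{i,j}\sum_s\min(A_{is},A_{js}),
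\]
for a stochastic matrix $A$. In particular, $\tau$ controls the loss of information when channels are \emph{composed}.

The classical coefficient also controls channels used \emph{in parallel}. A minimum of products dominates the product of the minima, and so
\begin{equation}\label{e-classical}
1-\tau(A^{\otimes n})\geq(1-\tau(A))^n .
\end{equation}
This yields a dichotomy underlying the theory of error exponents~\cite{Shannon,SGB}. Either a bit can be sent with no error at all, or every code of length $n$ has error probability at least $c^n$, for some $c>0$. In the second case, $n$ noisy symbols cannot retain a bit for more than an exponential time, however they are corrected.

Several quantum counterparts are known. The relation between error exponents and zero-error capacity of classical-quantum channels is studied in~\cite{Dalai}. Yu and Zhou~\cite{YZ} proved the analogous dichotomy for the discrimination of two quantum operations. Fawzi, M\"uller-Hermes and Shayeghi~\cite{FMS} proved that $\Omega(\log T)$ qubits are needed to store quantum information for a time $T$ under any non-unitary qubit noise.

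Inequality~\eqref{e-classical} itself cannot hold for quantum channels, because a tensor product of two strict contractions may have coefficient one. This is the \emph{superactivation} of zero-error capacity, discovered by Duan~\cite{Duan} and by Cubitt, Chen and Harrow~\cite{CCH}. The correct quantum form of the hypothesis $\tau(A)<1$ is therefore
\begin{equation}\label{e-stable}
\tau(\Phi^{\otimes n})<1\qquad\text{for all }n\geq1 .
\end{equation}
We then call $\Phi$ \emph{stably contracting}. This means precisely that the zero-error classical capacity of $\Phi$ vanishes. The question addressed here is whether the dichotomy survives: does~\eqref{e-stable} imply $1-\tau(\Phi^{\otimes n})\geq c^n$? Failing this, does it imply an exponential lower bound on the error of codes of large rate?

\subsection{Main results}
Both answers are negative. For a channel $\Psi$ and an integer $M\geq2$, let
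\[
\err(\Psi,M):=\min_{\cE,\cD}\|\cD\circ\Psi\circ\cE-\id_{\mM_M}\|_\diamond ,
\]
where $\cE$ and $\cD$ range over encoding and decoding channels, and $\|\cdot\|_\diamond$ is the completely bounded trace norm. This is the least error with which $\Psi$ transmits an $M$-dimensional quantum system. We call a channel \emph{rational} if it has Kraus operators with entries in $\Q(\ii)$.

\begin{theo}[Doubly exponential reliability]\label{th-main}
For every integer $K\geq2$, there is a rational, stably contracting channel $\Phi$, of input dimension $d=128K$, such that
\[
0<1-\tau(\Phi^{\otimes n})\leq\err(\Phi^{\otimes n},K^n)\leq 9^{-2^n}\qquad\text{for all }n\geq3 .
\]
\end{theo}

No number of uses of $\Phi$ transmits even one classical bit perfectly. Yet $\Phi$ transmits $\log_2d-7$ qubits per use, out of a possible $\log_2d$, with doubly exponentially small error. Its classical and quantum error exponents are thus infinite on almost the whole range of rates.

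The second result describes what can still be deduced from~\eqref{e-stable}. The answer depends on the arithmetic nature of the channel.

\begin{theo}[Limits on the decay]\label{th-limits}\leavevmode
\begin{itemize}
\item[(i)] If $\Phi$ is rational and stably contracting, with input dimension $d\geq2$, then there is a constant $C$ such that
\[
1-\tau(\Phi^{\otimes n})\geq\exp(-\exp(Cd^n))\qquad\text{for all }n\geq1 .
\]
\item[(ii)] For every $K\geq2$ and every sequence of numbers $\epsilon_n\in(0,1)$, there is a stably contracting channel $\Phi$, of input dimension $64K$, such that $\err(\Phi^{\otimes n},K^n)\leq\epsilon_n$ for infinitely many $n$.
\end{itemize}
\end{theo}

So the fastest decay for rational channels lies between doubly and triply exponential. We do not determine which is the true order.

The same construction shows that superactivation can reach the whole input dimension, up to a constant factor.

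\begin{theo}[Nearly maximal superactivation]\label{th-super}
For every $K\geq2$, there are rational, stably contracting channels $\Phi_1,\Phi_2$, each of input dimension $64K$, such that $\err(\Phi_1\otimes\Phi_2,K^2)=0$.
\end{theo}

Cubitt and Smith~\cite{CS} were the first to obtain a positive zero-error quantum capacity from two stably contracting channels. What Theorem~\ref{th-super} adds is the size of the code.

The difficulty in Theorem~\ref{th-main} is to prove~\eqref{e-stable} without proving an exponential lower bound at the same time. We find rank one matrices in the reduction modulo $3$ of the confusability space of $\Phi$. They prevent $1-\tau(\Phi^{\otimes n})$ from vanishing, but say nothing about its size. On the coding side, maximally entangled pairs link the $n$ uses into a chain. The error then becomes an entry of a product of $2\times2$ matrices, which we arrange to perform repeated squaring. Earlier work related to these steps is discussed in Remarks~\ref{rem-compare1} and~\ref{rem-compare2}.

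Section~\ref{sec-pre} relates the Dobrushin coefficient to transitive spaces of matrices. Section~\ref{sec-red} gives the arithmetic criterion for~\eqref{e-stable}. The channels and their codes are constructed in Section~\ref{sec-channel}, and the three theorems are derived in Section~\ref{sec-decay}. Sections~\ref{sec-consensus} and~\ref{sec-hilbert} contain the applications to consensus systems and to Hilbert's metric.

\section{Preliminaries}\label{sec-pre}

\subsection{Dobrushin's coefficient and transmission error}
By convexity, the maximum defining $\tau(\Phi)$ is attained at pure states $\rho=uu^*$ and $\sigma=vv^*$. Moreover, $\tau(\Phi)$ is the norm of $\Phi$ on traceless Hermitian matrices equipped with the trace norm, so $\tau$ is submultiplicative under composition~\cite{GQ}.

\begin{lemma}\label{l-err}
For every channel $\Psi$ and every $M\geq2$, we have $1-\tau(\Psi)\leq\err(\Psi,M)$.
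\end{lemma}
\begin{proof}
Let $\Lambda=\cD\circ\Psi\circ\cE$ and $\delta=\|\Lambda-\id\|_\diamond$. For orthogonal pure states $\rho,\sigma$, we have $\|\Lambda(\rho)-\Lambda(\sigma)\|_1\geq2-2\delta$. Hence $\tau(\Psi)\geq\tau(\Lambda)\geq1-\delta$.
\end{proof}

\subsection{Transitive spaces of matrices}
\begin{defi}
Let $\F$ be a field. A subspace $U\subset\mM_d(\F)$ is \emph{transitive} if for all nonzero $x,y\in\F^d$ there is $N\in U$ such that $y^\top Nx\neq0$. It is \emph{rank one transitive} if $N$ can always be chosen of rank one.
\end{defi}

\begin{example}\label{ex-rankone}
Let $\F$ be infinite. The following spaces are rank one transitive:
\begin{itemize}
\item the algebra $\mM_K(\F)$, which contains the matrix units;
\item the space $\operatorname{Sym}_m(\F)$ of symmetric matrices, which contains $vv^\top$ for all $v\in\F^m$;
\item the space $\mathfrak{sl}_2(\F)$ of traceless $2\times2$ matrices, which contains $(1,s)^\top(s,-1)$ for all $s\in\F$.
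\end{itemize}
In the last two cases, $y^\top Nx$ is a product of two nonzero polynomials in the parameter, so it does not vanish identically.
\end{example}

The \emph{confusability space} of a channel $\Phi$ with Kraus operators $V_a$ is
\[
\cS(\Phi):=\Span\{V_a^*V_b\},
\]
see~\cite{DSW}. It satisfies $\cS(\Phi^{\otimes n})=\cS(\Phi)^{\otimes n}$. We also set
\begin{equation}\label{e-mu}
\mu(\Phi):=\min_{\|u\|=\|v\|=1}\trace\big(\Phi(uu^*)\Phi(vv^*)\big)
=\min_{\|u\|=\|v\|=1}\sum_{a,b}|u^*V_a^*V_bv|^2 .
\end{equation}
The equivalence in the next lemma is well known~\cite{Duan,SS}.

\begin{lemma}\label{l-mu}
We have $1-\tau(\Phi)\geq\mu(\Phi)/2$. Moreover,
\[
\tau(\Phi)<1\iff\mu(\Phi)>0\iff\cS(\Phi)\text{ is transitive}.
\]
\end{lemma}
\begin{proof}
For density matrices $\rho,\sigma$, let $F=\|\rho^{1/2}\sigma^{1/2}\|_1$, so that $F^2\geq\trace(\rho\sigma)$. The Fuchs--van de Graaf inequality~\cite{FvG} gives
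\[
\tfrac12\|\rho-\sigma\|_1\leq\sqrt{1-F^2}\leq1-\tfrac12\trace(\rho\sigma),
\]
which proves the first assertion. If $\mu(\Phi)=0$, then two outputs have orthogonal supports, and $\tau(\Phi)=1$. The last equivalence is read off~\eqref{e-mu}.
\end{proof}

\section{Strict contraction of tensor powers}\label{sec-red}

\subsection{Rank one matrices}
The next lemma is a version, over any field, of an observation in~\cite{DMR}.

\begin{lemma}\label{l-tensor}
If $U\subset\mM_d(\F)$ is rank one transitive and $W\subset\mM_e(\F)$ is transitive, then $U\otimes W$ is transitive. In particular, every finite tensor product of rank one transitive spaces is transitive.
\end{lemma}
\begin{proof}
Let $x=\sum_sx^{(s)}\otimes e_s$ and $y=\sum_ty^{(t)}\otimes e_t$ be nonzero vectors of $\F^d\otimes\F^e$, where $(e_s)$ is the standard basis. Choose $s,t$ with $x^{(s)}\neq0$ and $y^{(t)}\neq0$. There is a matrix $c\ell^\top\in U$ such that $c^\top y^{(t)}\neq0$ and $\ell^\top x^{(s)}\neq0$. Then $x'=(\ell^\top\otimes I)x$ and $y'=(c^\top\otimes I)y$ are nonzero. For a suitable $N\in W$,
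\[
y^\top(c\ell^\top\otimes N)x=y'^\top Nx'\neq0 .\qedhere
\]
\end{proof}

Over $\CC$, this argument is quantitative, and it recovers the classical dichotomy.

\begin{prop}\label{p-exp}
If $\cS(\Phi)$ is rank one transitive, then $1-\tau(\Phi^{\otimes n})\geq c^n$ for some $c>0$ and all $n\geq1$.
\end{prop}
\begin{proof}
Let the matrices $R_j=c_j\ell_j^\top$ form a basis of the span of the rank one elements of $\cS(\Phi)$. By compactness, $\sum_j|y^\top R_jx|^2\geq\gamma\|x\|^2\|y\|^2$ for some $\gamma>0$. Summing this inequality over the components $x^{(s)},y^{(t)}$ of two vectors of $\CC^d\otimes\CC^e$, we get
\[
\sum_j\|(\ell_j^\top\otimes I)x\|^2\,\|(c_j^\top\otimes I)y\|^2\geq\gamma\|x\|^2\|y\|^2 .
\]
By induction, $\sum|y^\top(R_{j_1}\otimes\dots\otimes R_{j_n})x|^2\geq\gamma^n$ for unit vectors $x,y$. Write $R_j=\sum_{a,b}\Gamma_{j,(a,b)}V_a^*V_b$. Then $\|\Gamma\|^{2n}\mu(\Phi^{\otimes n})\geq\gamma^n$, and Lemma~\ref{l-mu} applies.
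\end{proof}

\begin{example}
An entanglement breaking channel has Kraus operators of rank one, so its confusability space is spanned by rank one matrices. Proposition~\ref{p-exp} applies to it as soon as $\tau(\Phi)<1$.
\end{example}

\subsection{Reduction modulo a prime}
By Proposition~\ref{p-exp}, the channel of Theorem~\ref{th-main} must lack rank one matrices over $\CC$. We shall find them in another field. Ring homomorphisms are unital, and act on matrices entrywise.

\begin{prop}\label{p-red}
Let $R$ be a subring of $\CC$, let $\F$ be an algebraically closed field, and let $\pi:R\to\F$ be a ring homomorphism. Let $\cN\subset\mM_d(R)$. Suppose that the $\F$-span of $\pi(\cN)$ contains a tensor product $U_1\otimes\dots\otimes U_q$ of rank one transitive spaces. Then $(\Span_\CC\cN)^{\otimes n}$ is transitive for every $n\geq1$.
\end{prop}
\begin{proof}
By the extension theorem for places~\cite[Theorem~5.21]{AM}, $\pi$ extends to a homomorphism $\mathcal O\to\F$, where $\mathcal O\supset R$ is a valuation ring of $\CC$. This means that every nonzero $t\in\CC$ satisfies $t\in\mathcal O$ or $t^{-1}\in\mathcal O$.

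Let $x,y\in\CC^{d^n}$ be nonzero. The relation $s/t\in\mathcal O$ is a total preorder on $\CC\setminus\{0\}$. So, after dividing each of $x,y$ by one of its entries, we may assume that all their entries lie in $\mathcal O$ and that each has an entry equal to $1$. Then $\pi(x)$ and $\pi(y)$ are nonzero. By Lemma~\ref{l-tensor}, there are $N_1,\dots,N_n\in\cN$ such that
\[
\pi\big(y^\top(N_1\otimes\dots\otimes N_n)x\big)
=\pi(y)^\top\big(\pi(N_1)\otimes\dots\otimes\pi(N_n)\big)\pi(x)\neq0 .
\]
Hence $y^\top(N_1\otimes\dots\otimes N_n)x\neq0$.
\end{proof}

\begin{rem}\label{rem-compare1}
In~\cite{CCH,CS}, all tensor powers are controlled by a genericity argument in the Zariski topology. Proposition~\ref{p-red} is an arithmetic version of that specialization argument, and it applies to explicit integer matrices. It is also close in spirit to~\cite{ENC}, where positivity of all tensor powers is shown to survive an infinitesimal perturbation over the hyperreal numbers. Here, a multiple of $3$ plays the role of the infinitesimal, although it is large as a real number.
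\end{rem}

\section{The channel associated with a family of transfer matrices}\label{sec-channel}

\subsection{Construction of the channel}
Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. A \emph{Pauli string} is a tensor product of three elements of $\{I_2,\sigma_x,\sigma_y,\sigma_z\}$. Let $P^0_1,\dots,P^0_{27}$ be the strings with no factor $I_2$. Among the other $37$ strings, exactly $7$ are diagonal. Choose distinct strings $P^1_1,\dots,P^1_{27}$ among the remaining $30$. All these matrices are Hermitian, unitary and traceless, with entries in $\Z[\ii]$.

Let $e_1,\dots,e_8$ be the standard basis of $\CC^8$, and let $\Omega=8^{-1/2}\sum_se_s\otimes e_s$. Since $\Omega^*(B^\top\otimes C)\Omega=\trace(BC)/8$, we have
\begin{align}
\Omega^*\big((P^j_l)^\top\otimes P^i_k\big)\Omega&=\delta_{ij}\delta_{kl},\label{e-bell1}\\
\Omega^*\big((P^j_l)^\top\otimes I\big)\Omega=\Omega^*\big(I\otimes P^i_k\big)\Omega&=0 .\label{e-bell2}
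\end{align}
A string which is not diagonal has zero diagonal. Hence
\begin{equation}\label{e-end}
e_1^*P^1_ke_1=0,\qquad e_1^*P^0_ke_1\in\{0,1\}.
\end{equation}

\begin{defi}\label{d-family}
A \emph{transfer family of order $m$} is a nonempty finite set $\cA$ of arrays $A=(A_{ij})_{i,j\in\{0,1\}}$ of Hermitian $m\times m$ matrices, each satisfying $\sum_{i,j}\|A_{ij}\|<9$ in operator norm.

The family is \emph{admissible} if there are a subring $R\subset\CC$, containing $\ii$ and the entries of all the $A_{ij}$, and a homomorphism $\pi$ from $R$ to an algebraically closed field $\F$ of characteristic different from $2$, such that:
\begin{itemize}
\item[(a)] $\pi(A_{ij})=0$ for all $A\in\cA$ and $(i,j)\neq(0,0)$;
\item[(b)] the $\F$-span of the matrices $\pi(A_{00})$, $A\in\cA$, contains $\operatorname{Sym}_m(\F)$.
\end{itemize}
\end{defi}

Fix an integer $K\geq1$. Let $\cG\subset\mM_K$ consist of the Hermitian matrices $E_{ss}$, and $E_{st}+E_{ts}$ and $\ii(E_{st}-E_{ts})$ for $s<t$, where the $E_{st}$ are the matrix units. They all have norm one. The input space of the channel is
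\[
H=\CC^K\otimes\CC^8\otimes\CC^m\otimes\CC^8,\qquad d=\dim H=64mK .
\]
We call its four factors the \emph{data}, the \emph{left port}, the \emph{register} and the \emph{right port}. Let $\cN$ be the indexed family of Hermitian matrices
\begin{equation}\label{e-N}
N(G,A,k,l)=\sum_{i,j\in\{0,1\}}G\otimes P^i_k\otimes A_{ij}\otimes(P^j_l)^\top,
\end{equation}
where $G\in\cG$, $A\in\cA$ and $1\leq k,l\leq27$. Let $r$ be the number of indices. Each $N\in\cN$ has norm less than $9$. Therefore the $2r$ matrices
\[
F_a=\frac1{2r}\Big(I+\frac s9N\Big),\qquad a=(N,s)\in\cN\times\{-1,1\},
\]
are positive definite, and their sum is $I$. Choose $2d\times d$ matrices $B_a$ with $B_a^*B_a=F_a$, and let $(f_a)$ be the standard basis of $\CC^{2r}$. We define $\Phi_\cA$ to be the channel with Kraus operators $V_a=B_a\otimes f_a$. They satisfy
\begin{equation}\label{e-kraus}
V_a^*V_b=\delta_{ab}F_a .
\end{equation}
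Thus $\Phi_\cA$ weakly measures a random observable of $\cN$, and delivers both the outcome and the measured system.

\begin{lemma}\label{l-rational}
If the $A_{ij}$ have entries in $\Q(\ii)$, then $\Phi_\cA$ can be chosen rational.
\end{lemma}
\begin{proof}
Gaussian elimination gives $F_a=LDL^*$, where $L$ has entries in $\Q(\ii)$ and $D$ is diagonal with positive rational entries. By the four square theorem, $D=D_1^*D_1+D_2^*D_2$ with $D_1,D_2$ diagonal over $\Q(\ii)$. Form $B_a$ by stacking $D_1L^*$ above $D_2L^*$.
\end{proof}

\begin{theo}\label{th-sound}
If $\cA$ is admissible, then $(\Span\cN)^{\otimes n}$ is transitive for all $n\geq1$, and $\Phi_\cA$ is stably contracting.
\end{theo}
\begin{proof}
By Condition~(a),
\[
\pi\big(N(G,A,k,l)\big)=\pi(G)\otimes\pi(P^0_k)\otimes\pi(A_{00})\otimes\pi(P^0_l)^\top .
\]
Since $2$ and $\pi(\ii)$ are invertible in $\F$, the matrices $\pi(G)$ span $\mM_K(\F)$, and the images of the three Pauli matrices span $\mathfrak{sl}_2(\F)$. The indices $G,A,k,l$ vary independently. So, by Condition~(b), the span of $\pi(\cN)$ contains
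\[
\mM_K(\F)\otimes\mathfrak{sl}_2(\F)^{\otimes3}\otimes\operatorname{Sym}_m(\F)\otimes\mathfrak{sl}_2(\F)^{\otimes3}.
\]
The first assertion follows from Example~\ref{ex-rankone} and Proposition~\ref{p-red}. By~\eqref{e-kraus}, $\cS(\Phi_\cA)$ contains $\cN$, so the second one follows from Lemma~\ref{l-mu}.
\end{proof}

\subsection{Codes along a chain}
For $A\in\cA$ and a unit vector $w\in\CC^m$, we define the real $2\times2$ \emph{transfer matrix}
\[
A[w]:=(w^*A_{ij}w)_{i,j\in\{0,1\}} .
\]

\begin{theo}\label{th-code}
Let $K\geq2$, let $\cA_1,\dots,\cA_n$ be transfer families of order $m$, and let $w_1,\dots,w_n\in\CC^m$ be unit vectors. Set
\[
\alpha:=\max_{A^1\in\cA_1,\dots,A^n\in\cA_n}\big|\big(A^1[w_1]\cdots A^n[w_n]\big)_{00}\big| .
\]
Then
\[
\err(\Phi_{\cA_1}\otimes\dots\otimes\Phi_{\cA_n},K^n)\leq3\cdot9^{-n}\alpha .
\]
\end{theo}

We first describe the encoding. Order the ports and registers of $H^{\otimes n}$ from left to right, and consider the unit vector
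\begin{equation}\label{e-xi}
\xi=e_1\otimes w_1\otimes\Omega\otimes w_2\otimes\Omega\otimes\dots\otimes\Omega\otimes w_n\otimes e_1 .
\end{equation}
The $t$th register is in the state $w_t$. The $t$th copy of $\Omega$ joins the right port of use $t$ to the left port of use $t+1$. The two extreme ports are in the state $e_1$. Let $J:(\CC^K)^{\otimes n}\to H^{\otimes n}$ be the isometry $x\mapsto x\otimes\xi$, where $x$ occupies the $n$ data factors. We denote by $\cN_t$ the family~\eqref{e-N} built from $\cA_t$.

\begin{lemma}\label{l-chain}
Let $M=M_1\otimes\dots\otimes M_n$, where $M_t=N(G_t,A^t,k_t,l_t)\in\cN_t$ for $t$ in a nonempty set $S\subset\{1,\dots,n\}$, and $M_t=I$ for $t\notin S$. If $S\neq\{1,\dots,n\}$, then $J^*MJ=0$. Otherwise,
\[
J^*MJ=\theta\,\big(A^1[w_1]\cdots A^n[w_n]\big)_{00}\;G_1\otimes\dots\otimes G_n
\]
for some $\theta\in\{0,1\}$.
\end{lemma}
\begin{proof}
Expand each $M_t$, $t\in S$, according to~\eqref{e-N}. In each resulting term, the expectation in $\xi$ is a product over the factors of~\eqref{e-xi}.

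If $S$ is a proper subset, there is $t<n$ such that exactly one of $t,t+1$ belongs to $S$. By~\eqref{e-bell2}, the $t$th copy of $\Omega$ contributes a zero factor to every term.

If $S=\{1,\dots,n\}$, then by~\eqref{e-bell1} the coefficient of $G_1\otimes\dots\otimes G_n$ is
\[
\sum_{i_1,j_1,\dots,i_n,j_n}(e_1^*P^{i_1}_{k_1}e_1)\,(e_1^*P^{j_n}_{l_n}e_1)\,
\prod_{t=1}^nA^t[w_t]_{i_tj_t}\,\prod_{t=1}^{n-1}\delta_{j_ti_{t+1}}\delta_{l_tk_{t+1}} .
\]
By~\eqref{e-end}, only $i_1=j_n=0$ contributes. The sum over the remaining indices is the announced matrix product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-code}]
Let $\eta=9^{-n}\alpha$. Each transfer matrix has norm less than $9$, so $\eta<1$. Write $\Psi=\Phi_{\cA_1}\otimes\dots\otimes\Phi_{\cA_n}$. Let $V_{\mathbf a}=V_{a_1}\otimes\dots\otimes V_{a_n}$ be its Kraus operators, and let $q$ be their number. If $a_t=(N_t,s_t)$, then
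\[
V_{\mathbf a}^*V_{\mathbf a}=\frac1q\bigotimes_{t=1}^n\Big(I+\frac{s_t}9N_t\Big).
\]
Expand this product. By Lemma~\ref{l-chain}, only the identity and the term $N_1\otimes\dots\otimes N_n$ can survive compression by $J$. Hence
\[
(V_{\mathbf a}J)^*(V_{\mathbf a}J)=\frac1q(I+\Delta_{\mathbf a}),\qquad\|\Delta_{\mathbf a}\|\leq\eta .
\]
The polar decomposition gives $V_{\mathbf a}J=q^{-1/2}W_{\mathbf a}R_{\mathbf a}$, where $W_{\mathbf a}$ is an isometry and $R_{\mathbf a}=(I+\Delta_{\mathbf a})^{1/2}$ satisfies $\|R_{\mathbf a}-I\|\leq\eta$. By~\eqref{e-kraus}, the $W_{\mathbf a}$ have mutually orthogonal ranges. So, for any density matrix $\rho_0$,
\[
\cD(Y)=\sum_{\mathbf a}W_{\mathbf a}^*YW_{\mathbf a}
+\trace\Big(\big(I-\sum_{\mathbf a}W_{\mathbf a}W_{\mathbf a}^*\big)Y\Big)\rho_0
\]
defines a channel. With $\cE(X)=JXJ^*$, we obtain
\[
\cD\circ\Psi\circ\cE(X)=\frac1q\sum_{\mathbf a}R_{\mathbf a}XR_{\mathbf a}.
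\]
Each map $X\mapsto R_{\mathbf a}XR_{\mathbf a}$ is within $2\eta+\eta^2\leq3\eta$ of the identity in the norm $\|\cdot\|_\diamond$, and so is their average.
\end{proof}

\begin{rem}\label{rem-compare2}
The realization of a prescribed confusability space by a channel goes back to Duan~\cite{Duan}. He also observed that a small amount of entanglement can unlock a large zero-error capacity. The contraction in Lemma~\ref{l-chain} is the valence bond mechanism of finitely correlated states~\cite{FNW}, and the decoder is that of Knill and Laflamme~\cite{KL}. Shirokov~\cite{Shirokov} used phases adding up over many uses to construct channels whose zero-error quantum capacity appears only at large block length. Theorems~\ref{th-sound} and~\ref{th-code} allow a general matrix product to be placed in the error while every exact code is excluded.
\end{rem}

\section{The decay of the transmission error}\label{sec-decay}

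\subsection{Repeated squaring}
We now choose transfer matrices which force the sender to square a number at each use of the channel. Repeated squaring is the usual source of doubly exponential quantities, as in Khachiyan's example in semidefinite programming.

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $m=2$, $E_0=\operatorname{diag}(1,0)$ and $E_1=\operatorname{diag}(0,1)$. Let $\cA=\{A,A',A''\}$, where
\begin{equation}\label{e-family}
A=\begin{pmatrix}E_0&3I_2\\0&0\end{pmatrix},\qquad
A'=\begin{pmatrix}\sigma_x&0\\-6E_0&0\end{pmatrix},\qquad
A''=\begin{pmatrix}2E_1&0\\-3\sigma_x&0\end{pmatrix}.
\end{equation}
The sums of the norms of the blocks are $4$, $7$ and $5$. Take a homomorphism $\pi$ from $\Z[\ii]$ to the algebraic closure of $\F_3$. It annihilates all the blocks except the upper left ones. The latter are $E_0$, $\sigma_x$ and $2E_1$, and their images span $\operatorname{Sym}_2$. So $\cA$ is admissible. By Lemma~\ref{l-rational} and Theorem~\ref{th-sound}, $\Phi=\Phi_\cA$ is rational and stably contracting, with input dimension $128K$.

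Define integers $x_t$, and associated numbers and vectors, by
\[
x_1=0,\qquad x_{t+1}=9(1+x_t^2),\qquad c_t=\frac1{1+x_t^2},\qquad w_t=\sqrt{c_t}\,(1,x_t)^\top .
\]
The transfer matrices are
\[
A[w_t]=\begin{pmatrix}c_t&3\\0&0\end{pmatrix},\qquad
A'[w_t]=c_t\begin{pmatrix}2x_t&0\\-6&0\end{pmatrix},\qquad
A''[w_t]=c_t\begin{pmatrix}2x_t^2&0\\-6x_t&0\end{pmatrix}.
\]
The row vector $v_t=(1,x_t/3)$ therefore satisfies
\[
v_tA[w_t]=c_tv_{t+1},\qquad v_tA'[w_t]=v_tA''[w_t]=0 .
\]
Since $v_1=(1,0)$, the $(0,0)$ entry of a product $A^1[w_1]\cdots A^n[w_n]$ vanishes unless every $A^t$ equals $A$. In that case it equals $c_1\cdots c_n$.

We have $9x_2=9^2$ and $9x_{t+1}\geq(9x_t)^2$, so $9x_{n+1}\geq9^{2^n}$. Thus
\begin{equation}\label{e-alpha}
\alpha=c_1\cdots c_n\leq c_n=\frac9{x_{n+1}}\leq9^{2-2^n}.
\end{equation}
Theorem~\ref{th-code} gives $\err(\Phi^{\otimes n},K^n)\leq3\cdot9^{2-n-2^n}$, which is at most $9^{-2^n}$ for $n\geq3$. We conclude by Lemma~\ref{l-err}.
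\end{proof}

\subsection{A lower bound for rational channels}
We use the following special case of a theorem of Jeronimo, Perrucci and Tsigaridas.

\begin{theo}[{\cite[Theorem~1]{JPT}}]\label{th-JPT}
Let $g,f_1,\dots,f_s$ be polynomials in $\nu\geq2$ real variables, of degree at most $4$, with integer coefficients of absolute value at most $h$, where $h\geq2\nu+2s$. Suppose that the set $\{f_1=\dots=f_s=0\}$ is compact and connected. If the minimum of $g$ on this set is nonzero, then its absolute value is at least $(2^{4-\nu/2}\,h\,4^\nu)^{-\nu8^\nu}$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th-limits}(i)]
Let $q$ be a common denominator of the entries of the Kraus operators of $\Phi$. By~\eqref{e-mu}, $q^{4n}\mu(\Phi^{\otimes n})$ is the minimum of a quartic polynomial in $\nu=4d^n$ real variables over a product of two unit spheres. The coefficients of this polynomial are integers of absolute value at most $C_0^n$, where $C_0$ depends only on $\Phi$. The minimum is positive by Lemma~\ref{l-mu}. Theorem~\ref{th-JPT} then gives
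\[
-\log\mu(\Phi^{\otimes n})=O(\nu^28^\nu).
\]
The result follows from $1-\tau(\Phi^{\otimes n})\geq\mu(\Phi^{\otimes n})/2$.
\end{proof}

\subsection{Scalar transfer matrices}
When $m=1$, the register is trivial, $d=64K$, and $A[w]=A$.

\begin{proof}[Proof of Theorem~\ref{th-limits}(ii)]
For $z\in(1/2,1)$, consider the family consisting of the single matrix
\[
A_z=\begin{pmatrix}1&z\\-z&0\end{pmatrix}.
\]
If $z$ is transcendental, there is a homomorphism $\Z[\ii,z]\to\CC$ sending $z$ to $0$. The family is then admissible, and its channel $\Phi_z$ is stably contracting.

Let $p_n(z)=(A_z^n)_{00}$. By the Cayley--Hamilton theorem, $p_{n+1}=p_n-z^2p_{n-1}$, with $p_0=p_1=1$. Writing $z=1/(2\cos\vartheta)$ with $\vartheta\in(0,\pi/3)$, we get
\[
p_n(z)=z^n\,\frac{\sin((n+1)\vartheta)}{\sin\vartheta}.
\]
When $\vartheta$ is a rational multiple of $\pi$, this vanishes for infinitely many $n$. Hence each of the open sets
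\[
U_k=\{z\in(1/2,1):\ |p_n(z)|<\epsilon_n\text{ for some }n\geq k\}
\]
is dense. By Baire's theorem, $\bigcap_kU_k$ contains a transcendental number $z$. For infinitely many $n$, Theorem~\ref{th-code} gives $\err(\Phi_z^{\otimes n},K^n)\leq3\cdot9^{-n}|p_n(z)|\leq\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-super}]
Let $\Phi_1$ and $\Phi_2$ be the rational channels associated with the one-element families given by
\[
A^1=\begin{pmatrix}5&3\\0&0\end{pmatrix},\qquad
A^2=\begin{pmatrix}3&0\\-5&0\end{pmatrix}.
\]
The first family is admissible by reduction modulo $3$, and the second by reduction modulo $5$. So both channels are stably contracting. Since $(A^1A^2)_{00}=15-15=0$, Theorem~\ref{th-code} gives $\err(\Phi_1\otimes\Phi_2,K^2)=0$.
\end{proof}

\section{Application to noncommutative consensus and quantum memories}\label{sec-consensus}

Consider $n$ systems of dimension $D$, subject at each step to independent noise $\widehat\Phi:\mM_D\to\mM_D$. Between two steps, a controller applies an arbitrary channel $\cR$ to all of them. The adjoint maps
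\[
T_\cR=(\cR\circ\widehat\Phi^{\otimes n})^\star
\]
are consensus operators in the sense of~\cite{GQ}, and their contraction ratio in Hopf's oscillation seminorm is $\|T_\cR\|_H=\tau(\cR\circ\widehat\Phi^{\otimes n})$. For strictly contractive classical noise, \eqref{e-classical} shows that the oscillation is halved within $e^{O(n)}$ steps, whatever the controls.

\begin{coro}\label{c-memory}
There is a rational channel $\widehat\Phi:\mM_D\to\mM_D$ with the following properties, for every $n\geq3$.
\begin{itemize}
\item[(i)] $\sup_\cR\|T_\cR\|_H<1$. Hence every sequence of controls leads to consensus at a geometric rate.
\item[(ii)] There is a control $\cR$ such that $\|T_\cR^k\|_H\geq1-k\,9^{-2^n}$ for all $k\geq1$. This control stores $n$ qubits for $k$ steps with error at most $k\,9^{-2^n}$.
\end{itemize}
\end{coro}
\begin{proof}
Let $\Phi$ be the channel of Theorem~\ref{th-main} for $K=2$. Its output dimension is $D=4rd$. Identify $\CC^D$ with $\CC^d\otimes\CC^{4r}$, and let $\widehat\Phi$ be the partial trace over $\CC^{4r}$ followed by $\Phi$. Then $\|T_\cR\|_H\leq\tau(\Phi^{\otimes n})<1$, which proves~(i).

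Let $\cE,\cD$ be the code constructed above, and let $\Lambda=\cD\circ\Phi^{\otimes n}\circ\cE$. Let $\widehat\cE$ be $\cE$ followed by the adjunction of a fixed pure state in each factor $\CC^{4r}$. The map $\widehat\cE$ is the conjugation by an isometry, and $\widehat\Phi^{\otimes n}\circ\widehat\cE=\Phi^{\otimes n}\circ\cE$. Taking $\cR=\widehat\cE\circ\cD$, we get
\[
(\cR\circ\widehat\Phi^{\otimes n})^k\circ\widehat\cE=\widehat\cE\circ\Lambda^k,\qquad
\|\Lambda^k-\id\|_\diamond\leq k\|\Lambda-\id\|_\diamond\leq k\,9^{-2^n}.
\]
Assertion~(ii) now follows from Lemma~\ref{l-err}.
\end{proof}

\begin{rem}
With this noise, $O(\log\log T)$ systems store a qubit for a time $T$ with small error. So the $\Omega(\log T)$ bound of~\cite{FMS}, proved there for qubit noise, does not extend to arbitrary dimension. This remains so even if every tensor power of the noise is assumed to be a strict contraction.
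\end{rem}

\section{Contraction rate in Hilbert's metric of tensor powers}\label{sec-hilbert}

On positive definite matrices, Hilbert's projective metric is
\[
d_H(X,Y)=\log\frac{\lambda_{\max}(Y^{-1}X)}{\lambda_{\min}(Y^{-1}X)} .
\]
By Birkhoff's theorem~\cite{Birkhoff}, a linear map $\Psi$ preserving this cone has contraction ratio $\tanh(\Diam\Psi/4)$, where $\Diam\Psi$ is the diameter of the image of the cone. For an entrywise positive matrix $A$ acting on the orthant, one has $\Diam A^{\otimes n}=n\Diam A$. The noncommutative diameter behaves very differently, even when it remains finite.

\begin{coro}\label{c-birkhoff}
There are a completely positive map $\Psi$ on $\mM_{128}$, with Kraus operators over $\Z[\ii]$, and a constant $C$, such that
\[
2^{n+1}\log9-Cn\leq\Diam\Psi^{\otimes n}<\infty\qquad\text{for all }n\geq1 .
\]
\end{coro}
\begin{proof}
Let $\cN$ be built from the family~\eqref{e-family} with $K=1$, and let $\Psi(X)=\sum_{N\in\cN}NXN$. Then
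\[
y^*\Psi^{\otimes n}(xx^*)y=\sum_{N_1,\dots,N_n\in\cN}|y^*(N_1\otimes\dots\otimes N_n)x|^2 .
\]
By Theorem~\ref{th-sound}, this is positive for all nonzero $x,y$. So $\Psi^{\otimes n}$ sends the compact set of density matrices into the open cone. Its diameter is therefore finite and, by continuity, may be computed over all density matrices.

Let $\xi$ be the vector~\eqref{e-xi}, with the $w_t$ of the proof of Theorem~\ref{th-main}, and let $Y=\Psi^{\otimes n}(\xi\xi^*)$. Lemma~\ref{l-chain}, which holds for $K=1$, and~\eqref{e-alpha} give
\[
\lambda_{\min}(Y)\leq\xi^*Y\xi\leq r^n\,9^{4-2^{n+1}}.
\]
On the other hand, $\trace Y=\xi^*\Psi(I)^{\otimes n}\xi\geq\lambda^n$, where $\lambda=\lambda_{\min}(\Psi(I))>0$. Hence $\lambda_{\max}(Y)\geq(\lambda/128)^n$. By the triangle inequality,
\[
\Diam\Psi^{\otimes n}\geq d_H\big(Y,\Psi(I)^{\otimes n}\big)\geq d_H(Y,I)-n\,d_H(\Psi(I),I)\geq2^{n+1}\log9-Cn .\qedhere
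\]
\end{proof}

\end{document}
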